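# A short proof for stochastic parity games on lossy channel systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abdulla, Clemente, Mayr and Sandberg proved that almost-sure parity games with a finite attractor are memoryless determined when both players use finite memory. They also proved that, on lossy channel systems, the winning sets and strategies are regular and computable. We give a short, self-contained proof of both results. It uses one recursion, built from a one-step predecessor operator, whose correctness involves neither probability nor memory. A single application of Higman's lemma shows that the recursion terminates on channel systems.

## 1. The theorem and what is new

### Games

A *game* has a set of states $S=S_0\sqcup S_1\sqcup S_R$, possibly infinite, and a colouring $S\to\{0,\dots,d\}$. Every state has a nonempty, at most countable set of successors. At a state of $S_p$, Player $p\in\{0,1\}$ chooses the successor. At a *random* state, that is, a state of $S_R$, it is drawn from a fixed distribution that gives every successor positive probability. Player $p$ wins a play if the largest colour occurring infinitely often has parity $p$.

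A *strategy* chooses a successor as a function of the path so far. It is *memoryless* if it uses only the current state. It has *finite memory* if it uses only the current state and a value from a finite set, updated at each step from the old value and the state.

An *attractor* is a set of states that is reached with probability 1 from every state under every pair of strategies. Applying this after each finite path shows that an attractor is almost surely visited infinitely often.

### Channel games

A *stochastic game lossy channel system* consists of:

- finitely many control states, each with an owner and a colour;
- finitely many FIFO channels over a finite alphabet;
- finitely many rules $q\to q'$, each of which sends one specified message, receives one specified message, or leaves the channels alone;
- a loss rate $0<\lambda<1$.

Its *channel game* has states $(q,w,i)$, coloured like the control state $q$, where $w$ is the tuple of channel contents and $i\in\{0,1\}$. At $(q,w,1)$ the owner of $q$ applies an enabled rule and moves to the resulting state $(q',w',0)$. If no rule is enabled, the only move is to $(q,w,0)$. The state $(q,w,0)$ is random: each message is lost independently with probability $\lambda$, giving a state $(q,w',1)$.

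A set of states is *regular* if it is a finite union of sets $\{q\}\times L_1\times\dots\times L_r\times\{i\}$, with a regular language $L_j$ for each channel. A memoryless strategy is *regular* if it is given by disjoint regular sets, one for each rule, that say where to play that rule.

> **Theorem** (Abdulla, Clemente, Mayr, Sandberg [1]). Let $x\in\{0,1\}$ and $y=1-x$.
>
> **(a)** In every game with a finite attractor there are a partition $S=U\sqcup V$ and memoryless strategies $\sigma$ for Player $x$ and $\tau$ for Player $y$ with the following property. Against every finite-memory strategy, $\sigma$ wins with probability 1 from every state of $U$, and $\tau$ wins with positive probability from every state of $V$.
>
> **(b)** Every channel game has a finite attractor, and regular $U,V,\sigma,\tau$ as in (a) can be computed from the system.

Memoryless strategies have finite memory, so $U$ and $V$ are exactly the winning sets. The two choices of $x$ give the almost-sure and the positive winning sets of both players. This covers all three theorems of [1].

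### Previous work

To my knowledge, the argument of [1], in its conference and journal versions, is the only published proof. It adapts Zielonka's algorithm [16]. It first develops positive-probability reachability through transfinite *force sets*, traps, closable sets and subgames. Each round of its parity scheme then computes two force sets and solves the subgame left after deleting them. Correctness is proved by analysing bottom strongly connected components inside the induction. Termination takes two arguments: Higman's lemma for the force sets, and a count of attractor states for the rounds.

Related results cover other cases. On channel systems, one-player games are treated in [6], which also shows that the problem is undecidable without the memory restriction. Almost-sure Büchi games are solved in [2], and [8] gives a fixpoint proof that extends to generalised Büchi games. On finite graphs there are a reduction to ordinary parity games [10], a direct recursion [12] and nested fixpoint formulas [7].

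### What is new

The contribution is a simpler proof of the same theorem. It rests on three changes.

1. **Probability is removed before the induction.** Lemma 1 replaces it by a property of the largest reachable colour. The induction then works for all games and all strategies, and needs no strongly connected components.
2. **States become sinks instead of being deleted.** Deletion must leave a subgame, which is why [1] needs force sets and traps. Any set of states can be turned into sinks, so one predecessor step replaces both force sets. The separate theory of reachability disappears, together with its strategies and its effective version.
3. **One argument gives termination.** The iterates satisfy $X_k\subseteq\operatorname{Pre}(X_k)\subseteq X_{k+1}$, and Higman's lemma applies to them directly. The attractor plays no part in termination.

Several ingredients have precedents. The induction on the largest colour, with the players exchanging roles, is retained from [1, 16]. Sinks were used for non-stochastic games by Haddad and by Le Roux (see [14]), and one-step operators and ranks are standard in fixpoint treatments [11]. Our property of the largest reachable colour is an elementary form of the topological view of chance [9, 15]. Lemma 1 is a variant of the decisiveness of chains with a finite attractor [3]. Lemma 3 is known [4, 1], and Lemma 4 is in the spirit of guarded fixpoints [5].

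None of these results is assumed. We use only Lévy's zero–one law, Fatou's lemma, basic facts about finite automata, and Higman's lemma.

## 2. Removing probability

A starting state and two arbitrary strategies determine a tree of finite paths, which we call an *outcome*. Equivalently, an outcome is a rooted tree labelled by states in which:

- a node at a random state has one child for each successor of that state;
- every other node has a single child, at a successor of its state.

The subtree below any node is again an outcome. A node inherits the colour of its state, and it is *in* a set $X\subseteq S$ if its state is. Every node counts as its own descendant.

Let $\operatorname{top}(h)$ be the largest colour among the descendants of the node $h$. This value never increases from parent to child. Call $h$ **settled** if all its descendants have the same value of $\operatorname{top}$, and **settled for $p$** if moreover this value has parity $p$.

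Every node has a settled descendant: take one that minimises $\operatorname{top}$. All descendants of a node settled for $p$ are settled for $p$.

We use the following standard fact twice.

> **(L)** Let $H,H'$ be sets of nodes of an outcome, and let $\varepsilon>0$. Suppose that from each node of $H$ the play reaches $H'$ with conditional probability at least $\varepsilon$. Then almost every play that visits $H$ infinitely often visits $H'$ infinitely often.

Indeed, fix $m$ and consider the event that $H'$ is visited at some time $\ge m$. By Lévy's zero–one law, its conditional probability given the first $k$ steps converges almost surely to its indicator. On a play that visits $H$ infinitely often, this conditional probability is at least $\varepsilon$ infinitely often, so the limit cannot be 0.

**Lemma 1.** *Consider the outcome of two finite-memory strategies in a game with a finite attractor. Player $p$ wins with positive probability if and only if some node is settled for $p$.*

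*Proof.* Call a settled node $h$ a *peak* if its own colour is $\operatorname{top}(h)$. Every node has a settled descendant, and every settled node has a peak among its descendants. So from every node a peak is reached with positive probability.

The subtree below a node, with its probabilities, depends only on the node's state and the two memory values. At nodes in the attractor, the probability of reaching a peak therefore takes finitely many values, all positive. By (L), almost every play visits infinitely many peaks.

Such a play passes through a settled node. After any settled node $h$ on it, all colours are at most $\operatorname{top}(h)$, and all peaks have colour exactly $\operatorname{top}(h)$. So Player $p$ wins the play if and only if it passes through a node settled for $p$. Every node is visited with positive probability, and the lemma follows. ∎

## 3. The recursion

To **freeze** a state **for $p$** is to give it colour $p$ and make it its own only successor. Its owner does not change.

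For $n\ge1$, an **$n$-game** is a game whose colours are at most $n$ and whose states of colour 0 or 1 are all frozen. Adding 2 to every colour changes no winner, and turns any game into an $n$-game for every sufficiently large $n$.

In an $n$-game put $x=n\bmod 2$ and $y=1-x$. A **solution** consists of a partition $S=U\sqcup V$ and choices of successors
$$\sigma:U\cap S_x\to U,\qquad \tau:V\cap S_y\to V$$
with the two properties below. An outcome *follows* such a choice if it obeys it wherever it is defined.

- **(A)** Every outcome that starts in $U$ and follows $\sigma$ stays in $U$ and has no node settled for $y$.
- **(P)** Every outcome that starts in $V$ and follows $\tau$ has a node settled for $y$.

In any solution, the states frozen for $x$ lie in $U$ and those frozen for $y$ lie in $V$.

**Proposition 2.** *Every $n$-game has a solution.*

*Proof.* We use induction on $n$. If $n=1$, every state is frozen, and we take $U$ to be the set of states of colour 1.

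Let $G$ be an $n$-game with $n\ge2$. For $X\subseteq S$ put
$$\operatorname{Pre}(X)=\{s\in S_x:\text{all successors of }s\text{ are in }X\}\ \cup\ \{s\notin S_x:\text{some successor of }s\text{ is in }X\}.$$
This operator is monotone. Define the game $G_X$ as follows:

> Freeze the states of $\operatorname{Pre}(X)$ for $y$. Freeze all other states of colour $n$ for $x$. Leave the remaining states *untouched*.

Then $G_X$ is an $(n-1)$-game, so the players' roles in it are exchanged. Fix a solution of $G_X$. Write $F(X)$ and $\tau_X$ for the region and choices of Player $y$, which satisfy (A). Write $\sigma_X$ for the choices of Player $x$ on $S\setminus F(X)$, which satisfy (P).

**The iteration.** The set $F(X)$ contains all states frozen for $y$ in $G_X$, and none frozen for $x$. Hence $\operatorname{Pre}(X)\subseteq F(X)$. Together with (A) for $G_X$, this also gives:

> **(1)** Every $s\in F(X)\setminus\operatorname{Pre}(X)$ is untouched. If $s\in S_y$, then $\tau_X(s)\in F(X)$. Otherwise all successors of $s$ are in $F(X)$.

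In particular, $F(X)\subseteq\operatorname{Pre}(X)\cup\operatorname{Pre}(F(X))$. So if $X\subseteq\operatorname{Pre}(X)$, then $X\subseteq F(X)$, and monotonicity gives $F(X)\subseteq\operatorname{Pre}(F(X))$. The property $X\subseteq\operatorname{Pre}(X)$ is also preserved by unions.

Define $X_0=\varnothing$ and $X_{\alpha+1}=F(X_\alpha)$, taking unions at limit ordinals. We have shown that
$$X_\alpha\subseteq\operatorname{Pre}(X_\alpha)\subseteq X_{\alpha+1}.\tag{2}$$
The sequence increases, so it is eventually constant. Its final value $V$ satisfies $V=\operatorname{Pre}(V)=F(V)$. Put $U=S\setminus V$.

**Property (A).** The set $U$ is disjoint from $\operatorname{Pre}(V)$. So each state of $U\cap S_x$ has a successor in $U$, and every other state of $U$ has all its successors in $U$. Also, the states of $U$ of colour less than $n$ are untouched in $G_V$. For $s\in U\cap S_x$ put
$$\sigma(s)=\begin{cases}\text{a successor in }U&\text{if }s\text{ has colour }n,\\ \sigma_V(s)&\text{otherwise.}\end{cases}$$
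In both cases $\sigma(s)\in U$. Thus an outcome that starts in $U$ and follows $\sigma$ stays in $U$.

Let $h$ be a settled node of such an outcome. If $\operatorname{top}(h)=n$, then $h$ is settled for $x$. Otherwise the subtree below $h$ contains only untouched states. It is therefore an outcome of $G_V$ that starts outside $F(V)$ and follows $\sigma_V$. By (P) for $G_V$, it has a node settled for $x$. Since $h$ is settled, $h$ too is settled for $x$.

**Property (P).** The *rank* of $s\in V$ is the ordinal $\alpha$ with $s\in X_{\alpha+1}\setminus X_\alpha$. For $s\in V\cap S_y$ of rank $\alpha$ put
$$\tau(s)=\begin{cases}\text{a successor in }X_\alpha&\text{if }s\in\operatorname{Pre}(X_\alpha),\\ \tau_{X_\alpha}(s)&\text{otherwise.}\end{cases}$$
By (1), this is a successor of $s$ in $G$, and it lies in $V$.

Take an outcome that starts in $V$ and follows $\tau$. Among its nodes in $V$, choose a node $h$ of least rank $\alpha$, and write $X=X_\alpha$. Then $h$ is in $F(X)$, and no node is in $X$.

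Consider any node at a state $s\in F(X)$. This state has rank $\alpha$. It is not in $\operatorname{Pre}(X)$, since otherwise the node would have a child in $X$. Hence $\tau(s)=\tau_X(s)$ if $s\in S_y$. By (1), $s$ is untouched and all children of the node are again in $F(X)$.

By induction on depth, the subtree below $h$ is an outcome of $G_X$ that starts in $F(X)$ and follows $\tau_X$. It has a settled node, and by (A) for $G_X$ that node is settled for $y$. ∎

**Proof of Theorem (a).** Add 2 to all colours, and choose a sufficiently large $n$ of parity $x$. Take a solution, and extend $\sigma$ and $\tau$ arbitrarily to total memoryless strategies. Now apply Lemma 1 with $p=y$ against any finite-memory opponent. By (A), Player $y$ wins with probability 0 from $U$ when Player $x$ uses $\sigma$. By (P), Player $y$ wins with positive probability from $V$ using $\tau$. ∎

## 4. Channel games

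**Lemma 3.** *In a channel game, the finitely many states with all channels empty form an attractor.*

*Proof.* Fix a starting state and two strategies. Let $N_k$ be the number of messages at the $k$-th random state of the play, for $k\ge0$. Between consecutive random states, each message survives with probability $1-\lambda$ and at most one is sent. So
$$\mathbb E N_{k+1}\le(1-\lambda)\,\mathbb E N_k+1,$$
and $\mathbb E N_k$ is bounded. By Fatou's lemma, almost every play has some $m$ with $N_k\le m$ infinitely often. Whenever $N_k\le m$, the next step empties the channels with probability at least $\lambda^m$. Apply (L) for each $m$. ∎

Let ${\uparrow}X$ be the set of states obtained from states of $X$ by inserting zero or more messages anywhere in the channels. We use Higman's lemma [13] in its standard form for tuples of words: *if $Y_0\subseteq Y_1\subseteq\cdots$ are sets of states, then the sequence ${\uparrow}Y_k$ is eventually constant.* By the definition of losses,
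$$(q,w,0)\text{ has a successor in }X\iff(q,w,1)\in{\uparrow}X.\tag{3}$$

From now on the colours of the channel game are at least 2.

**Lemma 4.** *Let $n\ge2$, and let $G$ be an $n$-game obtained from a channel game by freezing some states. Then the iteration of Proposition 2 has $X_{k+1}=X_k$ for some finite $k$.*

*Proof.* Say that a sequence $(Y_k)_{k\in\mathbb N}$ *stabilises on* $D$ if $Y_k\cap D$ is eventually constant. By (2), $(X_k)$ stabilises on $D$ whenever $(\operatorname{Pre}(X_k))$ does. We check in turn three sets that cover $S$.

- *Frozen states.* Those frozen for $y$ lie in every $F(X)$, hence in $X_k$ for all $k\ge1$. Those frozen for $x$ lie in $U$, hence in no $X_k$.
- *Unfrozen random states.* By (3), their membership in $\operatorname{Pre}(X_k)$ depends only on ${\uparrow}X_k$. This set is eventually constant by Higman's lemma.
- *Unfrozen player states.* Their successors are random states, so their membership in $\operatorname{Pre}(X_k)$ depends only on $X_k\cap S_R$. This set is eventually constant by the first two cases. ∎

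**Proof of Theorem (b).** Lemma 3 gives the attractor. It remains to carry out the construction of Proposition 2, which computes $U$ as follows.

```
Solve(G, n):
    if n = 1: return the states of colour 1
    X := ∅
    repeat X := Solve(G_X, n−1) until X does not change
    return S \ X
```

We prove by induction on $n$ that a regular solution can be computed for every $n$-game obtained from the channel game by freezing a given regular set for each player. Moves at frozen states, and at states with no enabled rule, are forced and need no description. The case $n=1$ is immediate.

Regular sets are effectively closed under Boolean operations, and their equality is decidable. They are effectively closed under ${\uparrow}$: add a self-loop for every letter at every automaton state. They are also effectively closed under preimage by a rule: a send gives a right quotient by one letter, and a receive prefixes one letter. In particular, the player states with no enabled rule form a regular set.

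Let $X$ be regular, and let $E(X)$ be the set of states with a successor in $X$. A frozen state is in $E(X)$ exactly when it is in $X$. For the other states, use (3) and the closure properties above. Thus $E(X)$ is effectively regular, and so is
$$\operatorname{Pre}(X)=\bigl(S_x\setminus E(S\setminus X)\bigr)\cup\bigl(E(X)\setminus S_x\bigr).$$
Hence the induction hypothesis applies to $G_X$. We can therefore compute $X_0,X_1,\dots$, together with regular $\sigma_{X_k}$ and $\tau_{X_k}$, until $X_{k+1}=X_k$. By Lemma 4 this happens after finitely many steps, and it yields regular $V$ and $U$.

There are now only finitely many ranks. So the displayed definitions of $\sigma$ and $\tau$ are finite case distinctions over regular sets. Each case is either a regular strategy already computed, or an instruction to move into a regular set $Y$. Implement that instruction as "play the first rule, in a fixed order, that leads into $Y$". This is regular by closure under preimages and Boolean operations, which completes the induction.

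Finally, apply this with no states frozen and $n$ of parity $x$. Extend each strategy outside its region by playing the first enabled rule. As in the proof of (a), the resulting sets and strategies have the required properties. ∎
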